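\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newcommand{\proof}{\noindent{\it Proof\ }: }
\def\endofproof{\hfill$\Box$\par\medskip}
\def\Q{{\cal Q}}\def\K{{\cal K}}\def\B{{\cal B}}\def\R{{\cal R}}
\def\C{\mathbb{C}}\def\bbA{\mathbb{A}}\def\bbB{\mathbb{B}}
\def\Max{{\sf Max}\,}\def\Idm{{\sf Idm}}\def\Idl{{\sf Idl}}
\def\Ord{{\sf Ord}}\def\Map{{\sf Map}}\def\Op{{\sf Op}}\def\ann{{\sf ann}}
\def\<{\langle}\def\>{\rangle}

\title{Ordered sheaves on a quantaloid:\\ exotic points and operator representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

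\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} The complete ordered sheaves on a quantale are its modules, and its points are certain irreducible modules. Mulvey and Pelletier conjectured that every point of the quantale $\Max A$ of a unital C*-algebra comes from an irreducible representation of $A$. We disprove this, and show that for separable $A$ the conjecture holds if and only if $A$ is of type I. We also prove that every countably presented quantaloid, and in particular every finite quantale, has a faithful representation by closed spaces of compact operators on a Hilbert space. This turns its ordered sheaves into operator algebras and their ideal relations into bimodules.
}\end{quote}

\section{Introduction}

A sheaf on a space can be inspected at the points of that space, and a countably presented locale has enough points for this purpose [Fourman and Grayson, 1982]. Over a quantaloid $\Q$ the ordered sheaves are the $\Q$-orders of [Stubbe, 2005], and the complete ones among them are the $\Q$-modules [Stubbe, 2007]. The part of the points is meant to be played by Hilbert spaces. Indeed, quantales were introduced as spectra of C*-algebras [Mulvey, 1986], and the leading example is the quantale $\Max A$ of closed linear subspaces of a C*-algebra $A$. Two questions then arise. Are the points of $\Max A$, defined in terms of the quantale alone, just the irreducible representations of $A$? And can an arbitrary base quantaloid be represented on a Hilbert space?

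The first question is the subject of [Mulvey and Pelletier, 2001]. There a point is an algebraically irreducible representation on an atomic orthocomplemented lattice. It is proved that a point of $\Max A$ comes from an irreducible representation of $A$ provided that it is ``non-trivial'', and it is conjectured that every point is non-trivial. The proof was simplified in [Resende, 2004], and the conjecture is restated there and in [Mulvey and Resende, 2005].

We show that the conjecture is false, and determine for which separable algebras it holds: {\em all points of $\Max A$ come from irreducible representations if and only if $A$ is of type I} (see \ref{dichotomy}). The exotic points are built from inner products with values in a purely infinite algebra, two vectors being declared orthogonal when their inner product is a multiple of a fixed symmetry. To find such inner products over every separable algebra that is not of type I, we use Glimm's theorem and a module version of results of [Blackadar, 1985] and [Kirchberg, 1995].

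The second question has a positive answer: {\em every countably presented quantaloid has a faithful representation by closed spaces of compact operators} (see \ref{representation}), so that its $\Q$-orders become operator algebras. The representation theorems of [Brown and Gurr, 1993] and [Valentini, 1994] use relations, but with suprema that are not unions. In ours both operations are those of $\Max A$, namely closed sum and closed product. We adjoin witnesses step by step, as [Whitman, 1946] does for lattices and [Andr\'eka and Mikul\'as, 1994] for the Lambek calculus. The new ingredient is that the witnesses are only approximate, and of very large norm. Exact witnesses cannot exist, even for finite quantales.

\section{Background}

We fix notations, and state the results that are used without proof.

\subsection*{Quantaloids and orders}

Quantaloids are categories enriched in sup-lattices. We write $0$ and $\top$ for the bounds of a sup-lattice. Quantales and their homomorphisms are not required to be unital. The split-idempotent completion of $\Q$ is $\Idm(\Q)$.

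From [Stubbe, 2005] we need the following. Matrices of $\Q$-arrows are composed by $(\Psi\otimes\Phi)(c,a)=\bigvee_b\Psi(c,b)\circ\Phi(b,a)$. A {\em $\Q$-order} is a Cauchy complete totally regular $\Q$-semicategory; in particular it is a square matrix $\bbA$ with $\bbA\otimes\bbA=\bbA$. An {\em ideal relation} from $\bbA$ to $\bbB$ is a matrix $\Phi$ with $\bbB\otimes\Phi=\Phi=\Phi\otimes\bbA$. These form a quantaloid $\Idl(\Q)$, whose left adjoints are the order maps: $\Ord(\Q)\simeq\Map(\Idl(\Q))$.

\subsection*{The quantale of a C*-algebra and its points}

For a C*-algebra $A$, suprema in $\Max A$ are closed sums, and $MN$ is the closed linear span of the products $mn$. There is an involution $M\mapsto M^*$, and if $A$ is unital then $\C1$ is a unit. In an ortholattice we write $x\perp y$ for $x\leq y^\perp$.

\begin{definition}[Mulvey and Pelletier]\label{point}
Let $A$ be a unital C*-algebra. A {\em point} of $\Max A$ is a complete ortholattice $S\neq\{0\}$ with the structure of a unital left $\Max A$-module\footnote{So $M\cdot x$ preserves suprema in each variable, $(MN)\cdot x=M\cdot(N\cdot x)$ and $\C1\cdot x=x$. Mulvey and Pelletier act on the right and only ask that $\C1\cdot x\geq x$. Equality then follows from the third condition.} such that
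\begin{enumerate}
\item $M\cdot x\perp y$ if and only if $x\perp M^*\cdot y$;
\item every element of $S$ is a supremum of atoms;
\item for every atom $x$, every element of $S$ is of the form $M\cdot x$.
\end{enumerate}
\end{definition}

An irreducible representation of $A$ on $H$ makes the lattice of closed subspaces of $H$ into a point. A point isomorphic to one of these is a {\em Hilbert point}; we call the others {\em exotic}. A point is {\em non-trivial} if $R\cdot\top\neq\top$ for some maximal right ideal $R$ of $A$. The annihilator $\ann(x)=\{a\in A\mid\C a\cdot x=0\}$ of an atom $x$ is a proper closed left ideal.

\subsection*{Three facts on C*-algebras}

{\bf (K)} [Kadison, 1957] In an irreducible representation of a unital C*-algebra $A$ on $H$, one has $A\xi=H$ for every $\xi\neq0$. The maximal left ideals of $A$ are the left kernels $L=\{a\mid\rho(a^*a)=0\}$ of the pure states $\rho$, and then $\ker\rho=L+L^*$.

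\medskip\noindent
{\bf (G)} [Glimm, 1961], in the form of [Pedersen, 1979, 6.7.3]. Recall that $A$ is of {\em type I} if each non-zero quotient has a non-zero commutative hereditary subalgebra. If $A$ is separable and not of type I, then there are a C*-subalgebra $B\subseteq A$ and a closed projection $q\in A^{**}$ commuting with $B$, such that $qAq=qB$ and this algebra is isomorphic to the CAR algebra $M_{2^\infty}$. Here {\em closed} means that $1-q$ is the supremum of an increasing net of positive elements of $A$.

\medskip\noindent
{\bf (C)} [Cuntz, 1977] The unital C*-algebra ${\cal O}_2$ is separable, nuclear, and purely infinite simple. We use the last term for a unital $D$ which has a projection $e\neq0,1$, and in which for every $d\neq0$ there are $c,c'$ with $cdc'=1$. Nuclearity of a unital $D$ means that its identity map is a pointwise norm limit of composites of unital completely positive maps $D\to M_k\to D$.

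\section{Transitive modules}

In this section $A$ and $D$ are unital C*-algebras. An {\em $(A,D)$-module} is a right $D$-module $V$ with a positive definite $D$-valued inner product, linear in the second variable, and a unital left action of $A$ such that $\<av,w\>=\<v,a^*w\>$. Completeness is not required. It follows that $\<av,av\>\leq\|a\|^2\<v,v\>$.

A vector $v$ is {\em unimodular} if $\<v,v\>$ is invertible. The Cauchy--Schwarz inequality $\<z,v\>^*\<z,v\>\leq\|z\|^2\<v,v\>$ shows that
\begin{equation}\label{CS}
\mbox{if $\<z,v\>$ is invertible for some $z$, then $v$ is unimodular.}
\end{equation}

\begin{definition}
An $(A,D)$-module $V$ is {\em transitive} if it contains a vector $\xi$ with $\<\xi,\xi\>=1$, and $Av=V$ for every unimodular $v$.
\end{definition}

By (K), an irreducible representation is a transitive $(A,\C)$-module. A non-zero quotient $D$ of $A$ is a transitive $(A,D)$-module, with $\<v,w\>=v^*w$. But we shall need an infinite $D$ also when $A$ is simple and finite. The next lemma and proposition are a variant of Kirchberg's [1995] realization of nuclear algebras as subquotients of the CAR algebra. We prove the form that we need.

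\begin{lemma}\label{column}
Let $D$ be nuclear, $F\subseteq D$ finite and $\varepsilon>0$. There are a power of two $m\geq2$, a completely positive contraction $\gamma\colon D\to M_m$ and a column $\zeta\in D^m$ with $\zeta^*\zeta=1$, such that $\|\gamma(d)\zeta-\zeta d\|<\varepsilon$ for all $d\in F$.
\end{lemma}
\proof
Take unital completely positive $\alpha\colon D\to M_k$ and $\beta\colon M_k\to D$. The matrix $(\beta(e_{ij}))$ is positive, so $\beta(e_{ij})=\sum_ls_{li}^*s_{lj}$ for some $s_{li}\in D$. The column $\zeta=(s_{li})_{(i,l)}\in D^{k^2}$ then satisfies $\zeta^*(y\otimes1_k)\zeta=\beta(y)$ for $y\in M_k$. Put $\gamma(d)=\alpha(d)\otimes1_k$. Since $\alpha(d)^*\alpha(d)\leq\alpha(d^*d)$, we have
$$(\gamma(d)\zeta-\zeta d)^*(\gamma(d)\zeta-\zeta d)\leq\beta\alpha(d^*d)-\beta\alpha(d)^*d-d^*\beta\alpha(d)+d^*d.$$
The right hand side is small if $\beta\alpha$ is close to the identity on $d$ and $d^*d$. Finally pad $\gamma$ and $\zeta$ with zeros to reach a power of two.
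\endofproof

\begin{proposition}\label{CAR}
If $D$ is separable and nuclear, there is a transitive $(M_{2^\infty},D)$-module.
\end{proposition}
\proof
We shall choose triples $(m_n,\gamma_n,\zeta_n)$ as in \ref{column}. Put $k_0=1$, $k_{n+1}=k_nm_n$ and $V_n=D^{k_n}$. The map
$$J_n\colon V_n\to V_{n+1}\colon(d_i)_i\mapsto(\zeta_nd_i)_i$$
is $D$-linear and preserves inner products, and $J_nx=(x\otimes1)J_n$ for scalar matrices $x\in M_{k_n}$. We regard the $J_n$ as inclusions. The completion $V$ of $\bigcup_nV_n$ is then a $(U,D)$-module for $U=\bigotimes_nM_{m_n}\cong M_{2^\infty}$, and $\xi=1\in V_0$ has $\<\xi,\xi\>=1$.

Suppose that $V_n$ has been constructed, and let $v,w\in V_n$ and $\varepsilon>0$ be given. Put $T=wv^*\in M_{k_n}(D)$ and $x=({\rm id}\otimes\gamma_n)(T)\in M_{k_{n+1}}$. The entries of $xJ_n-J_nT$ are $\gamma_n(T_{ij})\zeta_n-\zeta_nT_{ij}$. So by \ref{column} the $n$th triple can be chosen such that
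\begin{equation}\label{approx}
\|x\|\leq\|v\|\,\|w\|\quad\mbox{and}\quad\|xv-w\<v,v\>\|<\varepsilon.
\end{equation}
Every $V_n$ is separable. By bookkeeping we can therefore treat, each at some stage, all $v,w$ in a countable dense subset of $\bigcup_nV_n$ and all rational $\varepsilon>0$. By density, (\ref{approx}) then has a solution $x\in U$ for all $v,w\in V$ and $\varepsilon>0$.

Now let $v$ be unimodular, and put $g=\<v,v\>$ and $C=\|v\|\,\|g^{-1}\|$. Given $w\in V$, apply (\ref{approx}) to $v$ and $wg^{-1}$. This gives $x_1$ with $\|x_1\|\leq C\|w\|$ and $\|w-x_1v\|\leq\|w\|/2$. Repeat with $w-x_1v$ in place of $w$, and so on. The series $\sum_jx_j$ converges in $U$, and its sum maps $v$ to $w$.
\endofproof

\begin{proposition}\label{nontypeI}
If $A$ is separable and not of type I, and $D$ is separable and nuclear, then there is a transitive $(A,D)$-module.
\end{proposition}
\proof
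Take $B$ and $q$ as in (G), and put $U=qAq$ and $E(a)=qaq$. Then $E\colon A\to U$ is unital and positive, $E(B)=U$, and $E(ab)=E(a)E(b)$ for $a\in A$ and $b\in B$. By \ref{CAR} there is a transitive $(U,D)$-module $V$; take $\xi\in V$ with $\<\xi,\xi\>=1$.

The $D$-valued form $(a,a')\mapsto\<\xi,E(a^*a')\xi\>$ on $A$ is positive semidefinite, and its null space $L$ is a left ideal. Let $W=A/L$, with the induced inner product and left action. For $d\in D$ choose $b\in B$ with $E(b)\xi=\xi d$, and put $[a]d=[ab]$. Then
$$\<[a'],[ab]\>=\<\xi,E(a'^*a)E(b)\xi\>=\<[a'],[a]\>d\quad\mbox{for all }a'\in A.$$
As the inner product is definite, this shows that $[a]d$ is well defined and makes $W$ an $(A,D)$-module. Also $\<[1],[1]\>=1$.

Suppose that $[a]$ is unimodular but $A[a]\neq W$. Then $Aa+L$ is a proper left ideal, so by (K) it lies in the left kernel of a state $\rho$. Each $c\in A$ with $cq=0$ belongs to $L$. Since $q$ is closed, the normal extension of $\rho$ vanishes on $1-q$. Hence $\rho=\omega\circ E$ for a state $\omega$ of $U$.

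Put $y=E(a^*a)^{1/2}$. Then $\<y\xi,y\xi\>=\<[a],[a]\>$ is invertible, so $xy\xi=\xi$ for some $x\in U$. Choose $b\in B$ with $E(b)=1-xy$. Then $b\in L$, so $\omega(1-xy)=\rho(b)=0$. But $\omega(y^2)=\rho(a^*a)=0$, so also $\omega(xy)=0$. This contradicts $\omega(1)=1$.
\endofproof

\section{Points over a C*-algebra}

Throughout this section $A$ is a unital C*-algebra.

\subsection*{Hilbert points}

The first lemma is due to [Mulvey and Pelletier, 2001]; the formulation with annihilators is from [Resende, 2004]. We include the short proof.

\begin{lemma}\label{criterion}
For a point $S$ of $\Max A$, the following are equivalent:
\begin{enumerate}
\item $S$ is non-trivial;
\item $\ann(x)$ is a maximal left ideal for some atom $x$;
\item $S$ is a Hilbert point.
\end{enumerate}
\end{lemma}
\proof
For a maximal right ideal $R$, we have $R\cdot\top\neq\top$ if and only if some atom $x$ is orthogonal to $R\cdot\top$. This says that $R^*\cdot x=0$, that is, $R^*=\ann(x)$. So 1 and 2 are equivalent. By (K), 3 implies 2.

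Assume 2. Let $\rho$ be the pure state with left kernel $L=\ann(x)$, and $(H,\xi)$ its GNS representation. The set $N=\{a\mid\C a\cdot x\perp x\}$ is a self-adjoint closed subspace which contains $L$ but not $1$. So $N=\ker\rho$ by (K). It follows that
$$M\cdot x\perp M'\cdot x\iff M'^*M\subseteq\ker\rho\iff M\xi\perp M'\xi.$$
Every element of $S$ is some $M\cdot x$, and every closed subspace of $H$ is some $M\xi$. The order of an ortholattice is determined by its orthogonality relation. Hence $M\cdot x\mapsto\overline{M\xi}$ is a well-defined isomorphism of ortholattices, and it commutes with the action.
\endofproof

\begin{proposition}\label{typeI}
If $A$ is of type I, then every point of $\Max A$ is a Hilbert point.
\end{proposition}
\proof
Let $S$ be a point. The set $I=\{a\mid\C a\cdot\top=0\}$ is a proper closed two-sided ideal. If a closed two-sided ideal $J$ is not contained in $I$, then $J\cdot\top$ lies above an atom $y$, and so $J\cdot\top=A\cdot(J\cdot\top)\geq A\cdot y=\top$. For two such ideals we get $JJ'\cdot\top=\top$. Thus $A/I$ is prime.

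Now $A/I$ has a non-zero commutative hereditary subalgebra. This is prime too, hence of the form $\C e$ for a projection $e$ with $e(A/I)e=\C e$. Lift $e$ to $a\in A$. Since $(A/I)e$ is a minimal left ideal, $L=\{b\mid ba\in I\}$ is a maximal left ideal of $A$. As $a\notin I$, there is an atom $x\leq\C a\cdot\top$. Then $L\cdot x=0$, so $\ann(x)=L$, and \ref{criterion} applies.
\endofproof

\subsection*{Exotic points}

Let $D$ be purely infinite simple, with a projection $e\neq0,1$, and put $u=2e-1$. Let $V$ be a transitive $(A,D)$-module. For $v,w\in V$ we define
$$v\perp w\quad\iff\quad\<v,w\>\in\C u.$$
This relation is symmetric because $u=u^*$. No non-zero multiple of $u$ is positive, so $v\perp v$ implies $v=0$. Therefore the subsets $X\subseteq V$ with $X=X^{\perp\perp}$ form a complete ortholattice $S(V)$. Its elements are linear subspaces, and its bottom is $\{0\}$.

\begin{lemma}\label{closure}
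For $v\in V$ we have:
\begin{enumerate}
\item if $v$ is unimodular, then $\{v\}^{\perp\perp}=\C v$;
\item if $v$ is not unimodular, then $vD\subseteq\{v\}^{\perp\perp}$;
\item if $v\neq0$, then $v$ is a linear combination of two unimodular vectors in $vD$.
\end{enumerate}
\end{lemma}
\proof
1. Let $g=\<v,v\>$ and $w\in\{v\}^{\perp\perp}$. Put $d=g^{-1}\<v,w\>$ and $w'=w-vd$, so that $\<w',v\>=0$. Then $w'\perp v$, hence $w'\perp w$. Since $\<w',w\>=\<w',w'\>$, we get $w'=0$. Next, $z=vg^{-1}u$ has $\<z,v\>=u$. So $z\perp w$, which says that $ud\in\C u$. Hence $d$ is a scalar.

2. If $z\perp v$ then $\<z,v\>=0$, by (\ref{CS}) and the invertibility of $u$. So $\<z,vd\>=0$ for all $d\in D$.

3. Choose $c,d$ with $c\<v,v\>d=1$. Then $\<vc^*,vd\>=1$, so $vd$ is unimodular by (\ref{CS}). Invertibility is an open condition, so $v(d+t1)$ is unimodular for small $t>0$. Finally $v=t^{-1}(v(d+t1)-vd)$.
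\endofproof

\begin{proposition}\label{exotic}
With the action $M\cdot X=\{mx\mid m\in M,\ x\in X\}^{\perp\perp}$, the ortholattice $S(V)$ is an exotic point of $\Max A$.
\end{proposition}
\proof
For $X,Y\in S(V)$, we have $M\cdot X\perp Y$ if and only if $mx\perp y$ for all $m\in M$, $x\in X$ and $y\in Y$. Since $mx\perp y$ is equivalent to $x\perp m^*y$, the first condition of \ref{point} holds. So $M\cdot-$ has a right adjoint and preserves suprema.

For fixed $x$ and $y$, the set $\{m\in A\mid mx\perp y\}$ is a closed linear subspace. So $-\cdot X$ preserves suprema too. For the same reason $(MN)\cdot X\perp Y$ holds if and only if $nx\perp m^*y$ for all $m,n,x,y$. This is equivalent to $N\cdot X\perp M^*\cdot Y$, and so to $M\cdot(N\cdot X)\perp Y$. Thus the action is associative, and it is clearly unital.

By 2 and 3 of \ref{closure}, every $X\in S(V)$ is linearly spanned by the unimodular vectors that it contains. With 1 of \ref{closure} it follows that the atoms are exactly the lines $\C v$ with $v$ unimodular, and that every element is a supremum of atoms. Given such an atom and $X\in S(V)$, the set $M=\{a\mid av\in X\}$ is a closed linear subspace. By transitivity $Mv=X$, so $M\cdot\C v=X$. Hence $S(V)$ is a point.

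Take $\xi$ with $\<\xi,\xi\>=1$, and $a\in A$ with $a\xi=\xi e$. The vector $\xi e$ is neither zero nor unimodular. So $\C a$ sends the atom $\C\xi$ to an element which is neither zero nor an atom. This cannot happen in a Hilbert point.
\endofproof

Combining \ref{criterion}, \ref{typeI} and \ref{exotic} with \ref{nontypeI} for $D={\cal O}_2$, we obtain the answer to the first question.

\begin{theorem}\label{dichotomy}
For a separable unital C*-algebra $A$, the following are equivalent:
\begin{enumerate}
\item every point of $\Max A$ is non-trivial;
\item every point of $\Max A$ comes from an irreducible representation of $A$;
\item $A$ is of type I.
\end{enumerate}
\end{theorem}

\begin{example}
The conjecture of Mulvey and Pelletier fails for every infinite-dimensional simple separable unital C*-algebra, such as the CAR algebra or an irrational rotation algebra.

When $A$ has a purely infinite simple quotient $D$, one can take $V=D$ in \ref{exotic}, and neither separability nor (G) is needed. So the conjecture also fails for $\B(\ell^2)$, by way of the Calkin algebra. The simplest counterexample is $A=V={\cal O}_2$, with $a\perp b$ when $a^*b\in\C u$. Its atoms are the lines through the left invertible elements.
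\end{example}

\section{Orders as operator algebras}

We turn to the second question. Write $\K(H)\subseteq\B(H)$ for the compact operators on a Hilbert space $H$.

\begin{definition}
A sup-lattice $Q$ is {\em countably presented} if there are a countable join-dense subset $G$ and a countable set $\R$ of pairs $(s,T)$, with $s\in G$, $T\subseteq G$ and $s\leq\bigvee T$, such that the following holds. Every map $g$ from $G$ to a sup-lattice, with $g(s)\leq\bigvee g(T)$ for all $(s,T)\in\R$, extends to a morphism on $Q$. A quantaloid is {\em countably presented} if it has countably many objects and countably presented hom-lattices.
\end{definition}

Finite lattices and countably based continuous lattices are countably presented. So is every quantale or locale with countably many generators and relations. One may always add countably many elements to $G$, together with relations expressing them as suprema of the old generators.

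Recall that a subset $O$ of a sup-lattice is {\em Scott open} if it is an upper set that meets every directed set whose supremum lies in $O$.

\subsection*{The construction}

Fix a countably presented quantale $Q$, a Scott open $O\subseteq Q$ with $0\notin O$, and $a\in O$. We may assume that $G$ contains $0$ and $a$ and is closed under products, and that $(s,\{s\})\in\R$ for all $s\in G$.

We build finite acyclic directed graphs $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ with edges labelled in $G$. Paths are written from right to left. The label $\lambda(\pi)$ of a non-empty path $\pi$ is the product of the labels of its edges. The graph $\Gamma_0$ has a single edge $e_0$, labelled $a$, whose source we call the {\em root}.

Let $P_n$ be the vector space with as basis the paths of $\Gamma_n$ that start at the root, including the empty path $\xi$. Each edge acts on $P_n$ by concatenation, giving $0$ where that is undefined. We also build inner products on the $P_n$, each extending the previous one, starting with $\xi,e_0$ orthonormal.

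A set $\Sigma$ of non-empty paths from the root is {\em small} if $\bigvee\lambda(\Sigma)\notin O$. Let $d_n$ be the least distance in $P_n$ from $e_0$ to the span of a small set. Thus $d_0=1$.

A {\em task} consists of a non-empty path $\pi$ from a vertex $i$ to a vertex $j$, a rational $\varepsilon>0$, and either a factorization $\lambda(\pi)=st$ in $G$ or a relation $(\lambda(\pi),T)\in\R$. By bookkeeping we treat one task of $\Gamma_n$ at stage $n$, in such a way that every task is treated eventually.

A {\em context} for the task is a pair $c=(u,v)$ of possibly empty paths in $\Gamma_n$, with $v$ from the root to $i$, and $u$ starting at $j$. We write $c[\alpha]=u\alpha v$ for a combination $\alpha$ of paths from $i$ to $j$. For $r\in Q$ we write $c[r]=\lambda(u)r\lambda(v)$, omitting the factors that belong to empty paths. The length of $u$ is $|u|$. There are two cases, each with a parameter $\eta>0$.

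\medskip\noindent
{\em Factorization.} Adjoin a new vertex $k$, an edge $z\colon i\to k$ labelled $t$, and an edge $y\colon k\to j$ labelled $s$. Put $w=\pi-yz$. The vectors $zv$ and $c[w]$ form a basis of a complement $N_n$ of $P_n$ in $P_{n+1}$. Declare them orthogonal to each other and to $P_n$, with
$$\|zv\|=1\quad\mbox{and}\quad\|c[w]\|=\eta^{1+|u|}.$$

\noindent
{\em Relation.} Choose $t_1,\ldots,t_m\in T\cup\{0\}$, with $m\geq1$, whose supremum $t$ satisfies
\begin{equation}\label{finite}
\bigvee\lambda(\Sigma')\vee\bigvee_{c\in C}c[\lambda(\pi)]\in O\quad\Longrightarrow\quad\bigvee\lambda(\Sigma')\vee\bigvee_{c\in C}c[t]\in O
\end{equation}
for every set $\Sigma'$ of non-empty paths of $\Gamma_n$ and every set $C$ of contexts. This is possible because $O$ is Scott open and there are finitely many pairs $(\Sigma',C)$. Adjoin edges $y_l\colon i\to j$ labelled $t_l$, and put $w=\pi-\sum_ly_l$. The vectors $c[w]$ and $c[y_l]$ with $l<m$ form a basis of a complement $N_n$ of $P_n$ in $P_{n+1}$. Declare them orthogonal to each other and to $P_n$, with
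$$\|c[w]\|=\eta^{1+|u|}\quad\mbox{and}\quad\|c[y_l]\|=R\,\eta^{1+|u|},$$
where $R>0$ is a second parameter.

\medskip
In both cases the new graph is acyclic and has no path from $j$ to $i$. This is why the listed vectors form a basis of a complement, and why $w$ vanishes on $N_n$. The edges of $\Gamma_n$ leave $P_n$ and $N_n$ invariant, and have norm at most $\eta$ on $N_n$. The norm of $w$ on $P_{n+1}$ is at most $\eta$ times a constant that depends only on $P_n$.

So we can choose $\eta\leq1/(n+1)$, independently of $R$, such that two things hold. The operator $w$ has norm at most $\varepsilon$ on $P_{n+1}$. And the operator $w$ of each earlier task has norm on $N_n$ at most the $\varepsilon$ of that task. It remains to choose $R$.

\begin{lemma}\label{distance}
The parameters $R$ can be chosen so that $d_n\geq1/2$ for all $n$.
\end{lemma}
\proof
Let $p$ be the orthogonal projection of $P_{n+1}$ on $P_n$. In the case of a factorization, $p$ sends $zv$ to $0$, and sends $c[yz]$ to $c[\pi]$, which has the same label. So $p$ maps the span of a small set into the span of a small set, and $d_{n+1}\geq d_n$.

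In the case of a relation, let $\Sigma$ be a small set of paths in $\Gamma_{n+1}$. Let $\Sigma'$ be its part in $\Gamma_n$, and $C$ the set of contexts $c$ such that $c[y_l]\in\Sigma$ for all $l$. By (\ref{finite}), the set $\Sigma''=\Sigma'\cup\{c[\pi]\mid c\in C\}$ is small.

Consider $h=h'+\sum_{c,l}\alpha_{c,l}\,c[y_l]$ in the span of $\Sigma$, with $h'$ in the span of $\Sigma'$. Substituting $y_m=\pi-w-\sum_{l<m}y_l$ gives
$$ph=h'+\sum_c\alpha_{c,m}\,c[\pi],$$
and shows that $c[y_l]$ has coefficient $\alpha_{c,l}-\alpha_{c,m}$ in $h-ph$ for $l<m$. If $c\notin C$, then $\alpha_{c,l}=0$ for some $l\leq m$. Whether $l=m$ or $l<m$, it follows that
$$|\alpha_{c,m}|\leq R^{-1}\eta^{-1-|u|}\,\|h-ph\|.$$
So the vector $h''=h'+\sum_{c\in C}\alpha_{c,m}\,c[\pi]$, which lies in the span of $\Sigma''$, satisfies $\|ph-h''\|\leq(K/R)\|h-ph\|$. Here $K=\sum_c\eta^{-1-|u|}\|c[\pi]\|$ does not depend on $R$. Both $\|e_0-ph\|$ and $\|h-ph\|$ are at most $\|e_0-h\|$, so
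$$d_n\leq\|e_0-h''\|\leq(1+K/R)\,\|e_0-h\|.$$
Choose $R$ with $K/R\leq2^{-n-2}$. The claim follows since $\prod_{n\geq0}(1+2^{-n-2})<2$.
\endofproof

\begin{proposition}\label{separate}
There are a separable Hilbert space $H$ and a homomorphism $\varphi\colon Q\to\Max\K(H)$ such that $\varphi(a)\not\subseteq\varphi(b)$ for every $b\notin O$.
\end{proposition}
\proof
Let $P$ be the completion of $\bigcup_nP_n$. An edge of $\Gamma_n$ is block diagonal for the decomposition $P=P_n\oplus N_n\oplus N_{n+1}\oplus\cdots$. Its blocks are finite-dimensional and their norms tend to $0$, so it is a compact operator. By the choice of the parameters $\eta$, the operator $w$ of each task has norm at most the $\varepsilon$ of that task.

Let $Z\subseteq P$ be the closed span of the paths from the root that have label $0$. It is invariant under all edges, and every path with label $0$ maps $P$ into $Z$. So each non-empty path $\pi$ induces a compact operator $\bar\pi$ on $H=P/Z$, which vanishes if $\lambda(\pi)=0$.

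For $s\in G$ let $g(s)$ be the closed span of all $\bar\pi$ with $\lambda(\pi)=s$. Then $g(0)=0$. The product of two paths is a path or zero, so $g(s)g(t)\subseteq g(st)$. The factorization tasks give the converse inclusion, and the relation tasks give $g(s)\subseteq\bigvee g(T)$ for $(s,T)\in\R$. Hence $g$ extends to a morphism of sup-lattices $\varphi$. It is multiplicative because $G$ is join-dense.

Let $b\notin O$, and let $P(b)\supseteq Z$ be the closed span of the non-empty paths from the root with label below $b$. Any set of such paths is small, so $e_0\notin P(b)$ by \ref{distance}. Every operator in $\varphi(b)=\bigvee_{s\leq b}g(s)$ maps the class of $\xi$ into $P(b)/Z$. The operator $\bar e_0\in\varphi(a)$ does not.
\endofproof

\subsection*{Representation}

\begin{theorem}\label{representation}
For every countably presented quantaloid $\Q$ there are a Hilbert space $H$ and injective maps $\varphi\colon\Q(X,Y)\to\Max\K(H)$ that preserve suprema and composition. Thus $X\mapsto\varphi(1_X)$ defines a faithful homomorphism of quantaloids $\Q\to\Idm(\Max\B(H))$. If the hom-lattices of $\Q$ are countably based continuous lattices, then $H$ can be taken to be $\ell^2$.
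\end{theorem}
\proof
The product $Q$ of all hom-lattices of $\Q$ is a quantale under matrix multiplication. It is countably presented, because products of sup-lattices are coproducts. It suffices to embed $Q$.

For each pair $a\not\leq b$ in $Q$, apply \ref{separate} to $a$ and $O=\{r\mid r\not\leq b\}$. This gives a family $(H_i,\varphi_i)$. Put $H=\bigoplus_iH_i$, and let $\varphi(r)$ be the closed span of the spaces $\varphi_i(r)\subseteq\K(H_i)\subseteq\K(H)$. Then $\varphi$ is a homomorphism, and it reflects the order.

In the last case $Q$ is itself a continuous lattice with a countable basis. If $a\not\leq b$, there are basis elements $c\ll c'\leq a$ with $c\not\leq b$. So it is enough to apply \ref{separate} to the countably many pairs formed by $c'$ and $O=\{r\mid c\ll r\}$.
\endofproof

In particular the single quantale $\Max\K(\ell^2)$ contains every finite quantale, as well as Lawvere's $[0,\infty]$.

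Given $\varphi$ as in \ref{representation} and an ideal relation $\Phi$ from $\bbA$ to $\bbB$, let $\Op(\Phi)$ be the closed span of the spaces $\varphi(\Phi(b,a))\otimes e_{ba}$. It consists of compact operators from $H\otimes\ell^2(\bbA_0)$ to $H\otimes\ell^2(\bbB_0)$.

\begin{corollary}
The assignment $\Op$ preserves suprema, reflects the order, and satisfies $\Op(\Psi\otimes\Phi)=\Op(\Psi)\Op(\Phi)$. So it is a faithful homomorphism from $\Idl(\Q)$ to the quantaloid of idempotent closed algebras of compact operators and closed essential bimodules of compact operators. Order maps become adjoint pairs of bimodules, and equivalences become Morita contexts.
\end{corollary}
\proof
The statements on suprema and composition follow from those for $\varphi$, since $e_{cb}e_{b'a}=\delta_{bb'}e_{ca}$. Compressing to the $(b,a)$-entry recovers $\varphi(\Phi(b,a))$ from $\Op(\Phi)$, so the order is reflected. The rest holds for any homomorphism of quantaloids.
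\endofproof

\subsection*{Comments and warnings}

{\bf (1)} Closures are indispensable in \ref{representation}. Suppose that subspaces of any algebra satisfy $c\subseteq a+b$, $t\subseteq c'+b'$ and $ta=c'a=c'c=b'b=0$. Then $tc=0$. Indeed, write $x\in c$ as $y+z$ and $w\in t$ as $w_1+w_2$ accordingly; then $wx=wz=w_1z=w_1(x-y)=0$.

This implication fails in the quantale of sup-endomorphisms of the pentagon, with elements $0<a<c<\top$ and $b$. Let $\hat s$ send all non-zero elements to $s$. Let $\check s$ send the elements below $s$ to $0$, and the others to $\top$. Then $\check r\hat s=0$ if and only if $s\leq r$, and $\hat a,\hat b,\hat c$ with $t=\check a$, $c'=\check c$, $b'=\check b$ give a counterexample. So this finite quantale has no faithful representation in finite dimension, nor by relations with unions as suprema.

\medskip\noindent
{\bf (2)} Countably many generators do not suffice. By an argument going back to [Floyd, 1955], the locale of regular open subsets of $\mathbb{R}$ embeds in no $\Max A$. Otherwise there are $x,y\in\varphi(\top)$ with $xy\neq0$. The set $O$ of those $r$ for which $x$ and $y$ are both at distance less than $\varepsilon$ from $\varphi(r)$ is Scott open and contains $\top$.

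Enumerate the rational intervals. Starting from $r_0=\top$, we can remove a small enough subinterval of the $n$th interval from $r_n\in O$ to get $r_{n+1}\in O$. The complements $\neg r_n$ increase to $\top$, so $\neg r_n\in O$ for some $n$. But $\varphi(r_n)\varphi(\neg r_n)=0$, which contradicts $xy\neq0$ when $\varepsilon$ is small.

\medskip\noindent
{\bf (3)} The theory of $\Q$-orders needs no involution, and \ref{representation} does not preserve one. In fact {\em it is undecidable whether a finite involutive quantale has an involution-preserving embedding in some $\Max A$}. Consider a hypergraph whose edges cover its $n$ vertices. By [Fritz, 2021], based on [Slofstra, 2020], it is undecidable whether there are projections $P_v$ on a Hilbert space $H\neq0$ with $\sum_{v\in e}P_v=1$ for each edge $e$.

We claim that such projections exist if and only if some embeddable involutive quantale with at most $2^{(n+1)^2+1}$ elements contains elements $r_v$ as follows: $r_v^*r_w=0$ for distinct $v,w$ in a common edge, and $\bigvee_{v\in e}r_v$ is a non-zero element $r$ independent of $e$.

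Given such $r_v$ in $\Max A$ with $A\subseteq\B(H')$, take $H=\overline{rH'}$ and let $P_v$ project on $\overline{r_vH'}$. Conversely, given the $P_v$, let $r_v\subseteq\B(H\oplus\C)$ be the space of operators from $\C$ to $P_vH$, and let $p$ be the projection on $\C$. The spaces $0$, $\C1$, $\C p$, $r_v$, $r_v^*$ and $r_vr_w^*$ are closed under product and involution, so their suprema form the required quantale. An algorithm for embeddability would therefore solve Fritz's problem by a finite search.

\medskip\noindent
{\bf (4)} Two questions about points remain open. Separability enters \ref{dichotomy} only through (G), and we do not know whether every non-separable algebra that is not of type I has an exotic point. Nor do we know whether the conjecture of Mulvey and Pelletier becomes true if one adds orthomodularity to \ref{point}.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

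[H. Andr\'eka and Sz. Mikul\'as, 1994] Lambek calculus and its relational semantics: completeness and incompleteness, {\em J. Logic Lang. Inform.} 3, 1--37.

[B. Blackadar, 1985] Nonnuclear subalgebras of C*-algebras, {\em J. Operator Theory} 14, 347--350.

[C. Brown and D. Gurr, 1993] A representation theorem for quantales, {\em J. Pure Appl. Algebra} 85, 27--42.

[J. Cuntz, 1977] Simple C*-algebras generated by isometries, {\em Comm. Math. Phys.} 57, 173--185.

[E. E. Floyd, 1955] Boolean algebras with pathological order topologies, {\em Pacific J. Math.} 5, 687--689.

[M. P. Fourman and R. J. Grayson, 1982] Formal spaces, in {\em The L. E. J. Brouwer Centenary Symposium}, North-Holland, 107--122.

[T. Fritz, 2021] Quantum logic is undecidable, {\em Arch. Math. Logic} 60, 329--341.

[J. Glimm, 1961] Type I C*-algebras, {\em Ann. of Math.} 73, 572--612.

[R. V. Kadison, 1957] Irreducible operator algebras, {\em Proc. Nat. Acad. Sci. USA} 43, 273--276.

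[E. Kirchberg, 1995] On subalgebras of the CAR-algebra, {\em J. Funct. Anal.} 129, 35--63.

[C. J. Mulvey, 1986] \&, {\em Rend. Circ. Mat. Palermo Suppl.} 12, 99--104.

[C. J. Mulvey and J. W. Pelletier, 2001] On the quantisation of points, {\em J. Pure Appl. Algebra} 159, 231--295.

[C. J. Mulvey and P. Resende, 2005] A noncommutative theory of Penrose tilings, {\em Internat. J. Theoret. Phys.} 44, 655--689.

[G. K. Pedersen, 1979] {\em C*-algebras and their automorphism groups}, Academic Press.

[P. Resende, 2004] Sup-lattice 2-forms and quantales, {\em J. Algebra} 276, 143--167.

[W. Slofstra, 2020] Tsirelson's problem and an embedding theorem for groups arising from non-local games, {\em J. Amer. Math. Soc.} 33, 1--56.

[I. Stubbe, 2005] Categorical structures enriched in a quantaloid: orders and ideals over a base quantaloid, {\em Appl. Categ. Structures} 13, 235--255.

[I. Stubbe, 2007] $\Q$-modules are $\Q$-suplattices, {\em Theory Appl. Categ.} 19, 50--60.

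[S. Valentini, 1994] Representation theorems for quantales, {\em Math. Logic Quart.} 40, 182--190.

[P. M. Whitman, 1946] Lattices, equivalence relations, and subgroups, {\em Bull. Amer. Math. Soc.} 52, 507--522.

}

\end{document}
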